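\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bn}{{\bar n}}
\newcommand{\bw}{{\bar w}}
\newcommand{\hgg}{{\hat\gamma}}
\newcommand{\Lo}{{L\setminus\{0\}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Lattice Surface Energy by Counting Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 74Qxx; Secondary: 11P21}
\keywords{Pair potential, surface energy, bond counting, lattice point remainder}

\begin{document}

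\begin{abstract}
Rosakis wrote the energy of a homogeneously deformed planar crystal as a bulk term plus an explicit surface term, for convex regions bounded by lattice segments and curved arcs. We give a short proof of his results, with the same error terms and a weaker decay hypothesis. Counting bonds along lattice rows yields the surface term for all convex bodies at once. A reflection then reduces the count of atoms to Pick's formula and a classical estimate, whose proof is included.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the surface energy of a two-dimensional crystal whose atoms interact in pairs. Our aim is a simple proof of the two main results of Rosakis \cite[Propositions 4.3 and 5.1]{R}.

Let $L=\ZZ^2$ and let $K\subset\RR^2$ be a \emph{convex body}, that is, compact and convex with interior points. The atoms are the points of $K\cap L$. Fix a potential $\ph\colon(0,\infty)\to\RR$ and a deformation $y(x)=Fx$ with $\det F>0$. Counting each pair once, as in \cite[Section 2]{R}, the energy is
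\be\label{energy}
E\{K,y\}=\frac12\sum_{\substack{x,z\in K\cap L\\ x\ne z}}\ph(|F(z-x)|).
\ee
Throughout, we assume only that
\be\label{moment}
M=\sum_{w\in\Lo}|w|^2\,\bigl|\ph(|Fw|)\bigr|<\infty .
\ee
The hypothesis of the two propositions in \cite{R} is that $|\ph(t)|\le C(t_0)t^{-2-d}$ for $t\ge t_0$ and each $t_0>0$, with $d>3$. Since $|Fw|\ge c|w|$ for some $c>0$, this implies \eqref{moment} already for $d>2$.

The \emph{stored energy function} and the \emph{reduced surface energy density} are
\[
W(F)=\frac12\sum_{w\in\Lo}\ph(|Fw|),\qquad
\gamma_\circ(F,n)=-\frac14\sum_{w\in\Lo}|w\cdot n|\,\ph(|Fw|).
\]
A unit vector $n$ is \emph{rational} if $n=\bn/|\bn|$ for some $\bn\in L$ with coprime components, its \emph{Miller normal}. The \emph{extended surface energy density} is
\be\label{ghat}
\hgg(F,n)=\gamma_\circ(F,n)+
\begin{cases}W(F)/(2|\bn|),& n\text{ rational},\\ 0,&\text{otherwise}.\end{cases}
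\ee
In boundary integrals, $n$ is the outward unit normal. As in \cite{R}, the reference region $\Om$ is a convex body of one of three types.
\begin{itemize}
\item[(a)] $\Om$ is a polygon with vertices in $L$.
\item[(b)] $\p\Om$ is $C^2$ with positive curvature.
\item[(c)] Lattice points $v_1,\dots,v_N$, $v_{N+1}=v_1$, divide $\p\Om$ into sides $S_i$ from $v_i$ to $v_{i+1}$. Each side is either a straight segment ($i\in J_f$), or an arc of a simple closed $C^2$ curve with positive curvature ($i\in J_c$).
\end{itemize}
Type (a) is the case $J_c=\emptyset$ of (c). We take $N\ge2$ in (c), since $N=1$ falls under (b), and we merge consecutive collinear straight sides.

The first main result, Proposition \ref{main1} below, is the expansion
\[
E\{k\Om,y\}=\int_{k\Om}W(F)\,dx+\int_{\p(k\Om)}\hgg(F,n)\,ds+O(k^{2/3}),\qquad k\in\ZZ_+ .
\]
The second, Proposition \ref{main2}, replaces $\hgg$ by the continuous density $\gamma_\circ$, and $k\Om$ by a convex region $\Om(k)$ with the same atoms.

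Expansions of this kind go back to Blanc, Le Bris and Lions \cite{BLL}, where the surface term is not explicit. Sums like $\gamma_\circ$ are familiar from broken-bond models of flat surfaces \cite{He}. The proof in \cite{R} begins with lattice polygons, where bonds crossing the boundary twice are counted through triangles at the vertices. A curved region is then replaced by the convex hull of its atoms. This calls for a comparison of widths by osculating circles, van der Corput's theorem \cite{vdC}, and a theorem of B\'ar\'any and Larman \cite{BL} on the area that the hull misses. Type (c) needs a further round of estimates. Rosakis later found a much shorter computation \cite{R2}, but for the energy averaged over translations of the lattice. The unaveraged energy is treated there for lattice polyhedra.

We keep the reduction to bond numbers from \cite{R}, but use no convex hull of the atoms and no vertex analysis. Section \ref{rows} shows that, for \emph{every} convex body,
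\be\label{key}
E\{K,y\}=\#(K\cap L)\,W(F)+\int_{\p K}\gamma_\circ(F,n)\,ds+O(1),
\ee
where the error depends on $K$ only through the ratio of diameter to inradius. It then remains to count atoms, which is done in Section \ref{count} by reflecting a curved cap into a lens. Sections \ref{dil} and \ref{match} deduce the two main results. Beyond elementary convexity, we quote only Pick's formula and Poisson summation. The exact vertex energy of polygons, an auxiliary result in \cite[Section 3]{R}, is not needed and is not recomputed.

\section{Counting Bonds by Rows}\label{rows}

For $w\in\Lo$, the \emph{bond number} of $K$ is
\[
N_w(K)=\#\{x\in K\cap L\colon x+w\in K\}.
\]
Grouping the terms of \eqref{energy} according to $w=z-x$ gives
\be\label{group}
E\{K,y\}=\frac12\sum_{w\in\Lo}N_w(K)\,\ph(|Fw|).
\ee
Let $\rho$ be the radius of a largest disk in $K$, and put $\lambda(K)=(\diam K)/\rho\ge2$. We use repeatedly that the length of the chords of $K$ in a fixed direction is a concave function of their position, on the interval of positions where the line meets $K$.

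\begin{lemma}\label{bond}
For every convex body $K$ and every $w\in\Lo$,
\[
\Bigl|N_w(K)-\#(K\cap L)+\frac12\int_{\p K}|w\cdot n|\,ds\Bigr|\le2\lambda(K)|w|^2 .
\]
\end{lemma}

\begin{proof}
Write $w=g\bw$, where $g$ is the greatest common divisor of the components of $w$. Let $p(x)=\det(\bw,x)$ and $p(K)=[a,b]$. The lattice is the union of the \emph{rows} $\{x\in L\colon p(x)=j\}$, $j\in\ZZ$, and successive points of a row differ by $\bw$. The projection of $K$ along $w$ has length $(b-a)/|\bw|$ and is covered twice by $\p K$, so
\be\label{width}
\frac12\int_{\p K}|w\cdot n|\,ds=|w|\,\frac{b-a}{|\bw|}=g(b-a).
\ee

Suppose row $j$ has $\nu_j$ points in $K$. They are consecutive by convexity, so exactly $\min\{\nu_j,g\}$ of them leave $K$ when moved by $w$. Hence
\be\label{rowsum}
\#(K\cap L)-N_w(K)=\sum_{j\in[a,b]\cap\ZZ}\min\{\nu_j,g\}.
\ee
This is at most $g(b-a+1)$.

For a lower bound, let $\ell(t)$ be the length of the chord $K\cap\{p=t\}$. It is concave on $[a,b]$, its maximum is at least $2\rho$, and $b-a\le|\bw|\diam K$. Therefore
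\[
\ell(t)\ge\frac{2\rho}{b-a}\min\{t-a,b-t\}\ge\frac{2\min\{t-a,b-t\}}{\lambda(K)|\bw|}.
\]
Put $\delta=\lambda(K)|w||\bw|/2$. For each integer $j\in[a+\delta,b-\delta]$ we get $\ell(j)\ge|w|=g|\bw|$, and so $\nu_j\ge g$. There are at least $b-a-2\delta-1$ such integers. Thus \eqref{rowsum} is at least $g(b-a)-\lambda(K)|w|^2-g$. The lemma follows from \eqref{width} and $g\le|w|^2$.
\end{proof}

\begin{proposition}\label{reduce}
For every convex body $K$,
\[
\Bigl|E\{K,y\}-\#(K\cap L)\,W(F)-\int_{\p K}\gamma_\circ(F,n)\,ds\Bigr|\le M\lambda(K).
\]
\end{proposition}

\begin{proof}
Insert Lemma \ref{bond} into \eqref{group}. All series converge absolutely by \eqref{moment}, and uniformly in $n$.
\end{proof}

\begin{remark}
The relation between bond numbers and row counts behind \eqref{rowsum} is known in discrete tomography; see Gardner, Gronchi and Zong \cite[Theorem 4.1]{GGZ}. Lemma \ref{bond} is a lattice analogue of Matheron's formula for the derivative of the covariogram \cite{Ma}. Special cases of \eqref{key} occur in \cite{R}, in the proof of Proposition 4.1 and in the closing remark, which discusses the normalization of Theil \cite{T}.
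\end{remark}

\section{The Lattice Point Remainder}\label{count}

For a compact set $A$ and $r>0$, define the \emph{remainder}
\[
R_r(A)=\#(rA\cap L)-r^2|A|,
\]
where $|A|$ is the area. It satisfies $R_r(A\cup B)=R_r(A)+R_r(B)-R_r(A\cap B)$.

The next lemma is the classical estimate of van der Corput \cite{vdC}, in a form that allows corners. We prove it for completeness, using Hlawka's smoothing \cite{Hl} and a variant of Podkorytov's chord estimate \cite{Po}; see \cite{BT} for an account of both.

\begin{lemma}\label{curved}
Let $K$ be a convex body whose boundary consists of finitely many compact $C^2$ arcs of positive curvature. Then $R_r(K)=O(r^{2/3})$ as $r\to\infty$, $r\in\RR$.
\end{lemma}

\begin{proof}
Write $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, and let $\chi_K$ be the indicator function of $K$. We first show that
\be\label{decay}
|\hat\chi_K(\xi)|\le C|\xi|^{-3/2},\qquad\xi\ne0 .
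\ee
Choose orthonormal coordinates $(s,t)$ with the $t$-axis along $\xi$. Let $[a,b]$ be the range of $t$ on $K$, and $\ell(t)$ the length of the chord at height $t$, extended by zero. The lower boundary of $K$ is the graph of a convex function $f$. Away from the corners $f''\ge\kappa$, where $\kappa>0$ is the least curvature of the arcs, and at corners $f'$ jumps upwards. Hence $f(s)\ge a+\kappa(s-s_0)^2/2$, where $s_0$ minimizes $f$. The upper boundary is treated in the same way, so
\be\label{chord}
\ell(t)\le C\min\{t-a,b-t\}^{1/2},\qquad t\in[a,b],
\ee
with $C$ depending only on $\kappa$.

Put $h=1/(2|\xi|)$ and $\Delta(t)=\ell(t+h)-2\ell(t)+\ell(t-h)$. A shift by $h$ reverses the sign of $e^{-2\pi i|\xi|t}$, so
\[
\int\Delta(t)e^{-2\pi i|\xi|t}dt=-4\hat\chi_K(\xi),\qquad\text{while}\qquad\int\Delta(t)\,dt=0 .
\]
By concavity, $\Delta(t)\le0$ unless $t$ is within $h$ of $a$ or $b$. For those $t$, \eqref{chord} gives $\Delta(t)\le Ch^{1/2}$. Consequently
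\[
4|\hat\chi_K(\xi)|\le\int|\Delta|\,dt=2\int\max\{\Delta,0\}\,dt\le Ch^{3/2},
\]
which is \eqref{decay}.

Now let $K$ contain the disk of radius $\rho$ about $z$. Take a smooth $\eta\ge0$ with integral $1$, supported in $\{|x|\le\rho\}$. For $r\ge2$ set
\[
\e=r^{-1/3},\qquad\eta_\e(x)=\e^{-2}\eta(x/\e),\qquad K_q=rz+q(K-z),
\]
so that $K_r=rK$. By convexity, $K_{q+\e}$ contains the $\rho\e$-neighborhood of $K_q$. Hence
\be\label{sandwich}
\chi_{K_{r-\e}}*\eta_\e\le\chi_{rK}\le\chi_{K_{r+\e}}*\eta_\e .
\ee
Both convolutions are smooth with compact support. For $q=r\pm\e$, Poisson summation gives
\[
\sum_{x\in L}(\chi_{K_q}*\eta_\e)(x)=q^2|K|+\sum_{\xi\in\Lo}\hat\chi_{K_q}(\xi)\,\hat\eta(\e\xi).
\]
The first term is $r^2|K|+O(r\e)$. Since $|\hat\chi_{K_q}(\xi)|=q^2|\hat\chi_K(q\xi)|$, estimate \eqref{decay} bounds the last sum in absolute value by
\[
Cr^{1/2}\sum_{\xi\in\Lo}|\xi|^{-3/2}\min\{1,(\e|\xi|)^{-1}\}\le Cr^{1/2}\e^{-1/2}.
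\]
Both errors are $O(r^{2/3})$. Summing \eqref{sandwich} over $L$ finishes the proof.
\end{proof}

A straight side is incompatible with \eqref{decay}. We remove it by a half-turn about its midpoint, a device familiar from proofs of Pick's formula. For distinct $v,v'\in L$, call $m=\gcd(v'-v)$ the \emph{lattice length} of the segment $e=[v,v']$. Clearly
\be\label{segment}
R_k(e)=km+1,\qquad k\in\ZZ_+ .
\ee

\begin{lemma}\label{cap}
Let $D$ be of type (b), and let $e=[v,v']$ be a chord of $D$ with endpoints in $L$ and lattice length $m$. Let $G_1,G_2$ be the closed caps into which $e$ cuts $D$. Then
\[
R_k(G_j)=\tfrac12km+O(k^{2/3}),\qquad j=1,2,\quad k\in\ZZ_+ .
\]
\end{lemma}

\begin{proof}
If $G_1$ has interior angles $\alpha,\alpha'$ at $v,v'$, then $G_2$ has angles $\pi-\alpha,\pi-\alpha'$. Label the caps so that $\alpha+\alpha'\le\pi$. The half-turn $x\mapsto v+v'-x$ takes $G_1$ to a cap $G_1'$ on the other side of $e$. The \emph{lens} $G_1\cup G_1'$ is bounded by two positively curved arcs, and both of its interior angles equal $\alpha+\alpha'\le\pi$. It is therefore convex, and Lemma \ref{curved} applies to it as well as to $D$.

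The map $x\mapsto k(v+v')-x$ preserves $L$ and takes $kG_1$ to $kG_1'$, so $R_k(G_1')=R_k(G_1)$. Hence
\begin{align*}
2R_k(G_1)-R_k(e)&=R_k(G_1\cup G_1')=O(k^{2/3}),\\
R_k(G_1)+R_k(G_2)-R_k(e)&=R_k(D)=O(k^{2/3}).
\end{align*}
With \eqref{segment}, the first line gives the claim for $G_1$, and then the second gives it for $G_2$.
\end{proof}

\begin{proposition}\label{atoms}
Let $\Om$ be of type (c), and let $m_i$ be the lattice length of $e_i=[v_i,v_{i+1}]$. Then
\be\label{atomcount}
R_k(\Om)=\frac k2\sum_{i\in J_f}m_i+O(k^{2/3}),\qquad k\in\ZZ_+ .
\ee
For type (a), the error term equals $1$.
\end{proposition}

\begin{proof}
Pick's formula \cite{Pi} says that a lattice polygon of area $A$, with $B$ lattice points on its boundary, contains $A+B/2+1$ lattice points in all. For $P=\conv\{v_1,\dots,v_N\}$ it gives
\[
R_k(P)=\frac k2\sum_{i=1}^Nm_i+1 .
\]
When $N=2$ and $P$ is a segment, the same identity holds by \eqref{segment}. This settles type (a).

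In general, $\Om$ is the disjoint union of $P$ and the sets $G_i\setminus e_i$, $i\in J_c$, where $G_i$ is the cap bounded by $S_i$ and $e_i$. Each $G_i$ is a cap of a body of type (b), namely the one bounded by the closed curve containing $S_i$. By Lemma \ref{cap} and \eqref{segment},
\[
R_k(G_i)-R_k(e_i)=-\tfrac12km_i+O(k^{2/3}).
\]
Adding these to $R_k(P)$ cancels the terms with $i\in J_c$.
\end{proof}

\section{Surface Energy of Dilated Regions}\label{dil}

We can now prove the first main result, together with its smooth counterpart \cite[Propositions 4.3 and 4.1]{R}.

\begin{proposition}\label{main1}
Assume \eqref{moment}. If $\Om$ is of type (c), then as $k\to\infty$, $k\in\ZZ_+$,
\be\label{exp1}
E\{k\Om,y\}=k^2\int_\Om W(F)\,dx+k\int_{\p\Om}\hgg(F,n)\,ds+O(k^{2/3}).
\ee
For type (a) the error is $O(1)$. For type (b), \eqref{exp1} holds for real $k\to\infty$, and $\hgg$ may be replaced by $\gamma_\circ$.
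\end{proposition}

\begin{proof}
Since $\lambda(k\Om)=\lambda(\Om)$, Proposition \ref{reduce} gives
\be\label{almost}
E\{k\Om,y\}=\bigl(k^2|\Om|+R_k(\Om)\bigr)W(F)+k\int_{\p\Om}\gamma_\circ(F,n)\,ds+O(1).
\ee
On a positively curved arc, the normal is rational at only countably many points, so $\hgg=\gamma_\circ$ almost everywhere there. Type (b) thus follows from Lemma \ref{curved}.

A straight side $S_i$ has a Miller normal $\bn_i$, and its length is $m_i|\bn_i|$. By \eqref{ghat},
\[
\int_{\p\Om}\bigl(\hgg(F,n)-\gamma_\circ(F,n)\bigr)ds=\frac{W(F)}2\sum_{i\in J_f}m_i .
\]
Types (a) and (c) follow on inserting Proposition \ref{atoms} into \eqref{almost}.
\end{proof}

\begin{remark}
When $W(F)\ne0$, \eqref{almost} shows that \eqref{exp1} is equivalent to \eqref{atomcount}. Every proof of \eqref{exp1} therefore contains a lattice point estimate of this strength.
\end{remark}

\section{Regions of Matching Mass}\label{match}

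The second main result is \cite[Proposition 5.1]{R}. As in that paper, we enlarge $k\Om$ into the empty strips between lattice lines. We add triangles instead of moving the sides, so that the added area is known exactly. Below, $|\p K|$ denotes perimeter.

\begin{proposition}\label{main2}
Assume \eqref{moment}. Let $\Om$ be of type (a), (b) or (c), and in case (c) suppose that no straight side meets a curved one tangentially. Put $\omega_k=1$ in case (a) and $\omega_k=k^{2/3}$ otherwise. There are convex bodies $\Om(k)$, $k\in\ZZ_+$, such that
\begin{gather}
\Om(k)\cap L=k\Om\cap L,\qquad|\Om(k)|=\#(k\Om\cap L)+O(\omega_k),\label{same}\\
|\p\Om(k)|=|\p(k\Om)|+O(1),\label{perim}\\
E\{k\Om,y\}=\int_{\Om(k)}W(F)\,dx+\int_{\p\Om(k)}\gamma_\circ(F,n)\,ds+O(\omega_k).\label{exp2}
\end{gather}
In case (b) one may take $\Om(k)=k\Om$, and $k$ may be real.
\end{proposition}

\begin{proof}
Case (b) is contained in Lemma \ref{curved} and Proposition \ref{main1}. In the other cases it suffices to treat large $k$, taking $\Om(k)=k\Om$ for the finitely many remaining values.

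On each straight side $kS_i$, erect outwards the isosceles triangle $T_i$ of height $(1-1/k)/|\bn_i|$, and let
\[
\Om(k)=k\Om\cup\bigcup_{i\in J_f}T_i .
\]
At each end of a straight side, $\p(k\Om)$ has a positive exterior angle that does not depend on $k$. The base angles of the $T_i$ are $O(1/k)$. Replace each $kS_i$ by the other two sides of $T_i$. For large $k$, the resulting closed curve still turns in one direction only, through a total angle $2\pi$. So it bounds a convex body, which is $\Om(k)$, and the triangles do not overlap.

Adjacent lattice lines with normal $\bn_i$ are a distance $1/|\bn_i|$ apart. Hence $T_i\setminus kS_i$ lies strictly between two of them and contains no lattice point. Also $|T_i|=(k-1)m_i/2$. Together with Proposition \ref{atoms}, these two facts give \eqref{same}. The heights of the $T_i$ are at most $1$, so \eqref{perim} holds and $\lambda(\Om(k))$ is bounded.

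Finally, the energy depends only on the set of atoms. Proposition \ref{reduce}, applied to $\Om(k)$, therefore gives
\[
E\{k\Om,y\}=E\{\Om(k),y\}=\#(k\Om\cap L)\,W(F)+\int_{\p\Om(k)}\gamma_\circ(F,n)\,ds+O(1).
\]
By \eqref{same}, this is \eqref{exp2}.
\end{proof}

\begin{remark}
The last step proves \eqref{exp2} for \emph{any} convex bodies $\Om(k)$ that satisfy \eqref{same} and have $\lambda(\Om(k))$ bounded. In case (a) this includes the polygon chosen in \cite{R}, obtained by moving each side of $k\Om$ outwards by $1/(2|\bn_i|)$. Indeed, that polygon gains no atoms, and its area is $k^2|\Om|+\frac k2\sum_im_i+O(1)$.
\end{remark}

\end{document}
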